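\documentclass{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Bach-flat gradient shrinking Ricci solitons]
{A Short Proof of the Classification of Bach-Flat Gradient Shrinking Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of H.-D. Cao and Q. Chen that a
complete Bach-flat gradient shrinking Ricci soliton of dimension $n\ge 4$ is
Einstein, Gaussian, or a finite quotient of $N^{n-1}\times\mathbb R$ with
$N^{n-1}$ Einstein. The classifications of shrinkers with vanishing or harmonic
Weyl tensor, on which the original proof depends, are replaced by one
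differential inequality along one geodesic. Beyond textbook Riemannian geometry,
we use only the nonnegativity of the scalar curvature.
\end{abstract}

\maketitle

\section{The results}

Let $(M^n,g)$ be a complete connected Riemannian manifold and $f$ a smooth
function on it. The triple $(M^n,g,f)$ is a {\it gradient shrinking Ricci
soliton}, or {\it shrinker}, if
\begin{equation}\label{sol}
R_{ij}+\nabla_i\nabla_jf=\frac12 g_{ij}.
\end{equation}
Shrinkers generate self-similar solutions of the Ricci flow and model its Type I
singularities. Basic examples are positive Einstein manifolds with $f$ constant,
the Gaussian soliton $\mathbb R^n$ with $f=|x|^2/4$, and products of these.

Several conditions on the Weyl tensor $W_{ijkl}$ are known to leave only such
examples. Kotschwar \cite{Kot} settled the rotationally symmetric case, and
Z.-H. Zhang \cite{Zh2}, building on Ni-Wallach \cite{NW}, the locally
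conformally flat case. Harmonic Weyl tensor was treated by Fern\'andez-L\'opez
and Garc\'ia-R\'io \cite{FG} together with Munteanu-Sesum \cite{MS}. Cao and
Chen \cite{CC13} considered the vanishing of the Bach tensor
\begin{equation}\label{bach}
B_{ij}=\frac1{n-3}\nabla_k\nabla_lW_{ikjl}+\frac1{n-2}R_{kl}W_{ikjl}
\qquad(n\ge4),
\end{equation}
and obtained the two theorems that we reprove here.

\begin{theorem}[Cao-Chen]\label{t4}
A complete Bach-flat shrinker $(M^4,g,f)$ is

\smallskip
(i) Einstein, or

\smallskip
(ii) locally conformally flat, and a finite quotient of the Gaussian soliton
$\mathbb R^4$ or of the round cylinder $\mathbb S^3\times\mathbb R$.
\end{theorem}

\begin{theorem}[Cao-Chen]\label{tn}
For $n\ge5$, a complete Bach-flat shrinker $(M^n,g,f)$ is

\smallskip
(i) Einstein, or

\smallskip
(ii) a finite quotient of the Gaussian soliton $\mathbb R^n$, or

\smallskip
(iii) a finite quotient of $N^{n-1}\times\mathbb R$ for some Einstein manifold
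$N^{n-1}$ with positive scalar curvature.
\end{theorem}

The proof in \cite{CC13} has three stages. An integration by parts shows that a
certain 3-tensor $D_{ijk}$ vanishes. A study of the level sets of $f$ then shows
that the Weyl tensor is harmonic, and zero if $n=4$; the real analyticity of
solitons is used to deal with the critical set of $f$. Finally, the
classifications above are quoted. The shortest complete argument previously
known to us follows this route and uses \cite{FG,MS} in every dimension. It
therefore includes weighted $L^2$ estimates for $Rc$ and $\nabla Rc$, which rest
on the volume growth bound of \cite{CZ}, and an integral identity for
$\nabla Rc$. Alternatively, one can pass from $D_{ijk}=0$ to a warped product
structure, as in \cite{CCCMM}. The resulting ODE must then still be solved. For
round fibers this is the phase space analysis of \cite{Kot}, which is divided
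according to the topology of $M$ and appeals to the B\"ohm-Wilking theorem in the
compact case.

We keep the first stage of Cao and Chen and replace everything after it. By
linear algebra, $D_{ijk}=0$ implies that, wherever $Rc$ is not a multiple of $g$,
it has a simple eigenvalue $\lambda$ and an eigenvalue $\mu$ of multiplicity
$n-1$. The eigenlines of $\lambda$ are tangent to geodesics. With a prime
denoting the derivative along such a geodesic, the function
$$J=(\lambda-\mu)\lambda'$$
satisfies
$$J'\ge\psi J,\qquad \psi'\ge\frac12$$
for an explicit function $\psi$ (see Lemma \ref{key}). If $J$ is nonzero at a
point, we may orient the geodesic to make it positive, and it then grows
superexponentially. This is incompatible with the linear growth of $|\nabla f|$
(see Lemma \ref{zero}). Hence $J=0$, and the equality case of the first
inequality gives the splitting.

The argument is the same in all dimensions and for compact and noncompact $M$.
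It needs no volume or integral curvature estimate, no analyticity, no warped
product coordinates, and no earlier classification of solitons. It yields the
following statement, which contains both theorems as well as the classification
of shrinkers with $D_{ijk}=0$ in \cite{CC13}.

\begin{theorem}\label{main}
Let $(M^n,g,f)$ $(n\ge4)$ be a complete shrinker with
$B(\nabla f,\nabla f)\ge0$, or with $D_{ijk}=0$. Then

\smallskip
(i) $g$ is Einstein and $f$ is constant, or

\smallskip
(ii) $(M^n,g,f)$ is the Gaussian soliton $\mathbb R^n$, or

\smallskip
(iii) $M^n$ or a double cover of it is isometric to $N^{n-1}\times\mathbb R$,
where $N^{n-1}$ is compact and $Rc_N=\frac12g_N$.
\end{theorem}

\begin{remark}
Section 3 is a condensed form of an argument in \cite{CC13}. The meaning of
$D_{ijk}=0$ for the Ricci eigenvalues is also discussed by X. Cao and Tran
\cite{CT}. What we believe to be new is the argument of Section 4. The functions
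$J$ and $\psi$ have precursors in \cite{CWZ,MS}, \cite{AK} and \cite{Kot}, which
are described in Section 5.
\end{remark}

\section{Preliminaries}

We compute in orthonormal frames, sum over repeated indices, and write
$f_i=\nabla_if$. The curvature sign is such that $R_{ik}=R_{ijkj}$. With
$A_{ij}=R_{ij}-\frac{R}{2(n-1)}g_{ij}$, the Weyl and Cotton tensors are given by
\begin{align}
R_{ijkl}&=W_{ijkl}
+\frac1{n-2}(g_{ik}A_{jl}-g_{il}A_{jk}-g_{jk}A_{il}+g_{jl}A_{ik}),\label{weyl}\\
C_{ijk}&=\nabla_iA_{jk}-\nabla_jA_{ik}.\notag
\end{align}
Both are totally trace-free and skew in $i,j$. The Bianchi identity gives
$\nabla_lW_{ijkl}=-\frac{n-3}{n-2}C_{ijk}$, so \eqref{bach} becomes
\begin{equation}\label{bach2}
(n-2)B_{ij}=\nabla_kC_{kij}+R_{kl}W_{ikjl}.
\end{equation}

On a shrinker, differentiating \eqref{sol} and commuting derivatives gives
\begin{equation}\label{curl}
\nabla_iR_{jk}-\nabla_jR_{ik}=-R_{ijkl}f_l.
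\end{equation}
The trace of \eqref{curl} is the first of Hamilton's identities \cite{Ha}
\begin{equation}\label{ham}
\nabla_iR=2R_{ij}f_j,\qquad R+|\nabla f|^2=f.
\end{equation}
By the first identity and \eqref{sol}, $R+|\nabla f|^2-f$ is constant, and we add
a constant to $f$ so that the second holds.

The following general fact is the one result on solitons that we quote without
proof. A direct proof can be found in \cite{Zh1}.

\begin{lemma}[B.-L. Chen \cite{BChen}]\label{chen}
Every complete gradient shrinking Ricci soliton has $R\ge0$.
\end{lemma}

We also need the growth of $f$. For completeness we include the short second
variation proof (cf. also \cite{HM}).

\begin{lemma}[Cao-Zhou \cite{CZ}]\label{growth}
On a complete shrinker, $0\le R\le f$ and $|\nabla f|\le\sqrt f$. For any two
points $o,x$ at distance $d$,
$$\frac d2-\sqrt{f(o)}-2n\le\sqrt{f(x)}\le\frac d2+\sqrt{f(o)}.$$
In particular, $f$ is proper.
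\end{lemma}

\begin{proof}
The first assertions follow from \eqref{ham} and Lemma \ref{chen}. They show that
$\sqrt f$ is $\frac12$-Lipschitz, which gives the upper bound. For the lower
bound we may assume $d\ge2$. Take a minimizing unit speed geodesic $\gamma$ from
$o$ to $x$, and let $\phi(r)=\min\{r,1,d-r\}$. By the second variation formula
and \eqref{sol},
\begin{align*}
2(n-1)\ge\int_0^d\phi^2Rc(\gamma',\gamma')\,dr
&=\frac d2-\frac23+2\int_0^d\phi\phi'(f\circ\gamma)'\,dr\\
&\ge\frac d2-\frac23-\Big(\sqrt{f(o)}+\frac12\Big)-\Big(\sqrt{f(x)}+\frac12\Big).
\qedhere
\end{align*}
\end{proof}

\section{The tensor $D_{ijk}$ and the Ricci eigenvalues}

The tensor of Cao and Chen \cite{CC12,CC13} can be defined by
$$D_{ijk}=C_{ijk}+W_{ijkl}f_l.$$
It is totally trace-free and skew in $i,j$. We shall not need its explicit
expression, but only the following.

\begin{lemma}\label{alg}
On a shrinker,
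\begin{equation}\label{norm}
(n-2)|D|^2=2D_{ijk}f_iR_{jk}.
\end{equation}
At a point where $D_{ijk}=0$ and $\nabla f\ne0$, the vector $\nabla f$ is an
eigenvector of $Rc$, and $Rc$ is a multiple of the identity on
$(\nabla f)^\perp$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo tensors of the form
$\theta_ig_{jk}-\theta_jg_{ik}$. By \eqref{curl} and \eqref{weyl},
$$C_{ijk}\equiv-R_{ijkl}f_l\equiv-W_{ijkl}f_l+\frac1{n-2}(f_iR_{jk}-f_jR_{ik}).$$
Thus, for some 1-form $\theta$,
\begin{equation}\label{D}
(n-2)D_{ijk}=f_iR_{jk}-f_jR_{ik}-\theta_ig_{jk}+\theta_jg_{ik}.
\end{equation}
Contracting with $D_{ijk}$ gives \eqref{norm}.

Now let $D_{ijk}=0$, and choose the frame with $e_1=\nabla f/|\nabla f|$. Taking
$(i,j,k)=(a,b,b)$ in \eqref{D}, with $a,b\ge2$ distinct and no summation, gives
$\theta_a=0$. Taking $(i,j)=(1,a)$ then gives $|\nabla f|R_{ak}=\theta_1g_{ak}$
for all $a\ge2$ and all $k$.
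\end{proof}

\begin{proposition}\label{DB}
A complete shrinker with $B(\nabla f,\nabla f)\ge0$ has $D_{ijk}=0$.
\end{proposition}

\begin{proof}
Let $V_k=C_{kij}f_if_j$. By \eqref{sol} and the vanishing of the traces of
$C_{ijk}$,
$$\div V=(\nabla_kC_{kij})f_if_j-C_{kij}f_iR_{kj}.$$
Renaming indices gives $R_{kl}W_{ikjl}f_if_j=W_{kijl}f_lf_iR_{kj}$. Hence, by
\eqref{bach2} and \eqref{norm},
$$(n-2)B(\nabla f,\nabla f)=\div V+D_{kij}f_iR_{kj}=\div V-\frac{n-2}2|D|^2.$$
Let $\eta\ge0$ be any compactly supported smooth function on $\mathbb R$. Since
$f$ is proper, $\eta(f)$ has compact support. Since $V_kf_k=0$ by skew-symmetry,
$\eta(f)\div V=\div(\eta(f)V)$. Therefore
$$\int_M\eta(f)\Big(B(\nabla f,\nabla f)+\frac12|D|^2\Big)=0,$$
and the proposition follows.
\end{proof}

\section{The proof of the theorems}

In this section $(M^n,g,f)$ is a complete shrinker with $D_{ijk}=0$. We put
$m=n-1$ and consider the open set
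$$U=\Big\{p\in M:\ Rc\ne\frac Rn\,g\ \text{ at }p\Big\}.$$

In the interior of the critical set of $f$ we have $Rc=\frac12g$, so the regular
points of $f$ are dense in $U$. At these points $Rc$ has an eigenvalue of
multiplicity at least $n-1$, by Lemma \ref{alg}, and this is a closed condition.
Consequently, at every point of $U$, the Ricci tensor has a simple eigenvalue
$\lambda$ and an eigenvalue $\mu\ne\lambda$ of multiplicity $m$. The
multiplicities being constant, $\lambda$ and $\mu$ are smooth on $U$, and a unit
$\lambda$-eigenvector $\nu$ can be chosen smoothly near each point. Set
$$w=\lambda-\mu,\qquad u=\langle\nabla f,\nu\rangle,\qquad h=\frac1m\div\nu,$$
and let a prime denote differentiation in the direction $\nu$. Then
\begin{equation}\label{ric}
Rc=\mu g+w\,\nu\otimes\nu,\qquad R=n\lambda-mw,\qquad\nabla f=u\nu.
\end{equation}
The last equation holds at regular points by Lemma \ref{alg}, and on all of $U$
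by continuity. Note that $w$ has no zeros in $U$, and $u\ne0$ on a dense subset.

\begin{lemma}\label{ode}
On $U$ we have $\nabla_X\nu=h(X-\langle X,\nu\rangle\nu)$ for every vector $X$.
In particular, the integral curves of $\nu$ are geodesics. Moreover,
\begin{gather}
\nabla u=\Big(\frac12-\lambda\Big)\nu,\qquad uh=\frac12-\mu,\label{e1}\\
mh'=-mh^2-\lambda,\label{e2}\\
\lambda'=u\lambda-mhw.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Write $X^\perp=X-\langle X,\nu\rangle\nu$. By \eqref{ric}, the soliton equation
reads
$$X(u)\nu+u\nabla_X\nu=\Big(\frac12-\lambda\Big)\langle X,\nu\rangle\nu
+\Big(\frac12-\mu\Big)X^\perp.$$
Separating the components along and orthogonal to $\nu$ gives \eqref{e1} and
$u\nabla_X\nu=uhX^\perp$. We may cancel $u$ on a dense set, hence everywhere.
Equation \eqref{e2} is the traced Riccati equation
$(\div\nu)'+\operatorname{tr}\big((\nabla\nu)^2\big)+Rc(\nu,\nu)=0$ of a geodesic
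vector field. Finally, \eqref{ric}, the contracted Bianchi identity and
\eqref{ham} give
$$\lambda'+mhw=(\div Rc)(\nu)=\frac12R'=u\lambda.\qedhere$$
\end{proof}

The next computation is the heart of the proof.

\begin{lemma}\label{key}
The functions $J=w\lambda'$ and $\psi=u-mh$ satisfy
\begin{equation}\label{J}
J'=\psi J+\frac{n-2}{m}(\lambda')^2+4mh^2w^2,\qquad\psi'=\frac12+mh^2.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\psi'$ follows from \eqref{e1} and \eqref{e2}. From
$mw=n\lambda-R$, $R'=2u\lambda$ and \eqref{e3} we get
\begin{equation}\label{w}
mw'=(n-2)\lambda'-2mhw.
\end{equation}
Differentiate \eqref{e3}, and substitute \eqref{e2} and \eqref{w}:
\begin{align*}
\lambda''&=u\lambda'+u'\lambda+(mh^2+\lambda)w-h\big((n-2)\lambda'-2mhw\big)\\
&=\big(u-(n-2)h\big)\lambda'+\lambda(u'+w)+3mh^2w.
\end{align*}
By \eqref{e1}, $u'+w=\frac12-\mu=uh$. So, by \eqref{e3},
$\lambda(u'+w)=h\lambda'+mh^2w$, and
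\begin{equation}\label{l}
\lambda''=\big(u-(n-3)h\big)\lambda'+4mh^2w.
\end{equation}
Inserting \eqref{w} and \eqref{l} in $J'=w'\lambda'+w\lambda''$ gives \eqref{J}.
\end{proof}

\begin{lemma}\label{zero}
$J$ vanishes identically on $U$.
\end{lemma}

\begin{proof}
Suppose $J(p)\ne0$. Replacing $\nu$ by $-\nu$ changes the sign of $J$, so we may
assume $J(p)>0$. Let $\gamma:[0,\infty)\to M$ be the geodesic with
$\gamma'(0)=\nu(p)$, and let $[0,b)$ be the largest interval on which it stays in
$U$. By Lemma \ref{ode}, $\gamma'$ is a unit $\lambda$-eigenvector on $[0,b)$,
and we take $\nu=\gamma'$ there. The formulas
$$\lambda=Rc(\gamma',\gamma'),\qquad w=\frac{n\lambda-R}{m},\qquad J=w\lambda'$$
extend $\lambda$, $w$ and $J$ smoothly to $[0,\infty)$.

By Lemma \ref{key}, $J'\ge\psi J$ and $\psi(r)\ge\psi(0)+r/2$ on $[0,b)$. Hence
\begin{equation}\label{exp}
J(r)\ge J(0)\exp\Big(\psi(0)r+\frac{r^2}4\Big),\qquad 0\le r<b.
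\end{equation}
If $b$ were finite, \eqref{exp} would give $J(b)>0$, so $w(b)\ne0$. This means
$Rc(\gamma',\gamma')\ne R/n$ at $\gamma(b)$. Then $\gamma(b)\in U$, contrary to
the choice of $b$. Thus $b=\infty$.

Since $J>0$, the derivative $\lambda'$ has no zeros, and $\lambda$ is monotone.
By Lemma \ref{growth}, $u=O(r)$ and $R=O(r^2)$ as $r\to\infty$. As
$u'=\frac12-\lambda$, the bound on $u$ rules out $\lambda\to\pm\infty$. So
$\lambda$ is bounded, and $w=O(r^2)$. But now \eqref{exp} gives
$|\lambda'|=J/|w|\to\infty$, which is impossible for a bounded monotone function.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Proposition \ref{DB}, $D_{ijk}=0$ under either hypothesis. Lemma \ref{zero}
and \eqref{J} give $\lambda'=0$ and $h=0$ on $U$. Then $\mu=\frac12$ by
\eqref{e1}, and $u\lambda=0$ by \eqref{e3}, so $\lambda=0$ by density. Thus, on
$U$,
\begin{equation}\label{cyl}
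Rc=\frac12(g-\nu\otimes\nu),\qquad\nabla\nu=0,\qquad\nabla(2u)=\nu.
\end{equation}
In particular, the continuous function $|Rc-\frac Rng|$ equals a positive
constant on $U$, so $U$ is closed as well as open. This leaves two cases.

\medskip
$\bullet$ Case 1: $U=M$. The unit $\lambda$-eigenvectors form a two-sheeted
covering of $M$. On a component $\widehat M$ of this covering, $\nu$ is globally
defined, and by \eqref{cyl} it is the parallel gradient of $2u$. Its flow is
therefore an isometry from $N\times\mathbb R$ onto $\widehat M$, where
$N=\{u=0\}$. By \eqref{cyl} again, $Rc_N=\frac12g_N$, and $N$ is compact by
Myers' theorem. This is (iii).

\medskip
$\bullet$ Case 2: $U=\emptyset$. Then $g$ is Einstein by Schur's lemma, and
$R\,\nabla f=0$ by \eqref{ham}. If $R\ne0$, we have (i). If $R=0$, then
$\nabla^2f=\frac12g$, and we recall why this gives (ii). The flow $\Phi_s$ of
$\nabla f$ satisfies $\Phi_s^*g=e^sg$, so $|Rm|(\Phi_s(x))=e^{-s}|Rm|(x)$. For
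$s\le0$ the point $\Phi_s(x)$ remains in the compact set $\{f\le f(x)\}$, whence
$Rm=0$. Along each unit speed geodesic issuing from a minimum point $o$ of $f$ we
have $f=r^2/4$, so no such geodesic returns to $o$. The Riemannian covering
$\exp_o:\mathbb R^n\to M$ is thus an isometry, and it pulls $f$ back to
$|x|^2/4$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t4} and Theorem \ref{tn}.}
Theorem \ref{tn} is contained in Theorem \ref{main}. When $n=4$, the compact
Einstein manifold $N^3$ in (iii) has constant positive sectional curvature, so it
is a finite quotient of a round $\mathbb S^3$. Since $\mathbb R^4$ and
$\mathbb S^3\times\mathbb R$ are locally conformally flat, Theorem \ref{t4}
follows.
\qed

\section{Further remarks}

Nothing in this section is used in the proofs above.

\begin{remark}
The function $J$ comes from the identity
$$\int_M|\nabla Rc|^2e^{-f}=\int_M|\div Rm|^2e^{-f},$$
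proved under suitable hypotheses by X. Cao, Wang and Zhang \cite{CWZ} and by
Munteanu-Sesum \cite{MS}, and applied in \cite{FG}. The boundary term in its
proof is the weighted flux of the vector field
$Y_k=R_{ij}(2\nabla_iR_{jk}-\nabla_kR_{ij})$, and in the setting of Section 4 one
finds $\langle Y,\nu\rangle=J$. So the first equation of \eqref{J} is a
one-dimensional form of that identity. In those papers, integral curvature
estimates show that the flux at infinity vanishes. Here the pointwise argument of
Lemma \ref{zero} takes their place.
\end{remark}

\begin{remark}
For a rotationally symmetric metric $dr^2+\varphi^2g_{\mathbb S^{n-1}}$, the
function $\varphi^2w$ is a constant multiple of the pinching quantity to which
Angenent and Knopf \cite{AK} apply the maximum principle. Equations \eqref{w} and
\eqref{l} correspond to its evolution equation. The monotonicity of $\psi$ is the
usual comparison for the weighted mean curvature, and was used for rotationally
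symmetric shrinkers by Kotschwar \cite{Kot}.
\end{remark}

\begin{remark}
For $n=3$ one can define $B_{ij}$ by \eqref{bach2}, as in \cite{CCCMM}, and the
proof of Theorem \ref{main} goes through unchanged. Locally conformally flat
metrics have $D_{ijk}=0$. Moreover, $N^{n-1}\times\mathbb R$ with $N$ Einstein is
locally conformally flat only if $N$ has constant curvature. Hence the
classifications of rotationally symmetric and of locally conformally flat
shrinkers in dimensions $n\ge3$ also follow from the argument given here.
\end{remark}

\end{document}
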